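# Almost linear extended formulations for spanning tree polytopes on surfaces and in vortex-free minor-closed classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed surface and every $\varepsilon>0$, the spanning tree polytope of a connected $n$-vertex graph embedded in the surface has extension complexity $O(n^{1+\varepsilon})$. The best previous bound was $O(n^{3/2})$. The new bound also holds in every minor-closed class whose Robertson–Seymour structure needs no vortices.

## 1. Introduction

The extension complexity $\operatorname{xc}(P)$ of a polytope $P$ is the least number of facets of a polytope that projects affinely onto $P$. The forest polytope $P^\downarrow(G)$ of a simple graph $G$ is the convex hull of the incidence vectors of its forests. If $G$ is connected, the spanning tree polytope is a face of $P^\downarrow(G)$, so upper bounds for $P^\downarrow(G)$ apply to it.

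**Previous results.** Let $G$ have $n$ vertices and $m$ edges.

- Wong [14] and Martin [8] proved the general bound $O(nm)$.
- Williams [13] proved $O(n)$ for planar graphs.
- Fiorini, Huynh, Joret and Pashkovich [6] proved $O(n^{3/2})$ for every fixed surface. They conjectured $O(n)$, even for all proper minor-closed classes.
- Aprile, Fiorini, Huynh, Joret and Wood [2] proved $O(n^{3/2})$ for every proper minor-closed class.

Recent progress concerns lower bounds for complete graphs [10]. That paper, from December 2026, still lists [6] and [2] as the known bounds for surfaces and minor-closed classes. I know of no earlier bound below $n^{3/2}$, even for the torus or the projective plane.

**New results.**

**Theorem 1.** For all $g$ and $\varepsilon>0$, every $n$-vertex graph $G$ of Euler genus at most $g$ satisfies $\operatorname{xc}(P^\downarrow(G))=O_{g,\varepsilon}(n^{1+\varepsilon})$.

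A *torso* of a tree decomposition is the graph induced by a bag, with each intersection with a neighbouring bag made into a clique. Call a graph *$h$-vortex-free* if it has a tree decomposition in which every torso has Euler genus at most $h$ after deleting at most $h$ vertices. Theorem 1 is a special case of the following.

**Theorem 2.** For all $h$ and $\varepsilon>0$, every $n$-vertex $h$-vortex-free graph $G$ satisfies $\operatorname{xc}(P^\downarrow(G))=O_{h,\varepsilon}(n^{1+\varepsilon})$.

Thilikos and Wiederrecht [11] proved that the $H$-minor-free graphs are $h$-vortex-free for some $h$ exactly when $H$ is a minor of one of their *shallow vortex grids*. For all these classes, Theorem 2 lowers the exponent $3/2$ of [2] to $1+o(1)$. This exponent is optimal, because $P^\downarrow(G)$ has dimension $m$.

I do not improve [2] for classes that require vortices, and I do not prove the conjectured linear bound.

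**Method.** Section 7 reduces the problem to factorizing the matrix $\lfloor X/2\rfloor$, where $X$ counts the crossings between two curves on a surface. The quantity $\lfloor X/2\rfloor$ counts every second crossing. For arcs ending on the boundary, which crossings to count is decided by one comparison of two integers (Section 4), and this comparison is almost free (Section 3). Sections 5 and 6 apply these facts recursively.

## 2. Preliminaries

The *cost* $r(M)$ of a matrix is its nonnegative rank. A bound on the cost includes the assertion that $M\ge0$. We say that Alice holds the row and Bob holds the column. Brackets $[\cdot]$ denote indicators. We use four elementary rules.

1. Cost is subadditive.
2. If $M'(x,y)=\sum_{i,j}\lambda_i(x)M(i,j)\mu_j(y)$ with $\lambda,\mu\ge0$, then $r(M')\le r(M)$. In particular, summing a matrix over all pairs of an object of Alice and an object of Bob is free.
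3. A nonnegative matrix that depends on one player's input only through a parameter with $q$ values has cost at most $q$.
4. If the entries are partitioned into rectangles, the cost is at most the sum of the costs of the rectangles. We describe such partitions by letting the players announce information.

Write $c(\cdot)$ for the number of components of a graph. For nonempty $U\subseteq V(G)$ and spanning forests $F$ (not necessarily maximal), put $S_G(U,F)=c(F[U])-1$. Edmonds' description of the forest polytope [3] and Yannakakis' factorization theorem [15] give
$$\operatorname{xc}(P^\downarrow(G))\le r(S_G)+m. \tag{1}$$

We use Martin's argument in the form given in [5]. Fix $Q\subseteq V(G)$. On the rows $U\supseteq Q$,
$$r\big(c(F[U])-\#\{\text{trees of }F\text{ meeting }Q\}\big)\le n+2m. \tag{2}$$
Indeed, Bob roots each tree, in $Q$ when possible. The entry then counts the vertices of $U$ whose parent is outside $U$, together with the roots in $U\setminus Q$.

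Homology always has coefficients in $\mathbb Z_2$, and triangulations are simplicial. Besides basic surface topology, we use two theorems.

- **Miller [9].** An $n$-vertex triangulation of the sphere with nonnegative vertex weights has a cycle of length $O(\sqrt n)$ with at most $2/3$ of the weight strictly on each side.
- **Albertson–Hutchinson [1].** An $n$-vertex triangulation of any other closed connected surface has a noncontractible cycle of length $O(\sqrt n)$.

## 3. Three comparisons for the price of two

For $a,b\in\{0,\dots,k-1\}^3$, let $\chi_i=[a_i<b_i]$ and $F_k(a,b)=[\chi_1=\chi_2=\chi_3]$.

**Lemma 3.** $r(F_k)=O_\varepsilon(k^{2+\varepsilon})$.

*Proof.* Since $1-F_s=\frac12\sum_{i<j}[\chi_i\ne\chi_j]$, we have $r(1-F_s)\le3s^2$.

Let $k=ts$. Write $a=sI+a'$ and $b=sJ+b'$ with $a',b'\in\{0,\dots,s-1\}^3$. Define $E$ by
$$F_k(a,b)=[I-J\in\mathbb Z(1,1,1)]\,F_s(a',b')+E(a,b).$$
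At most $3t^2$ cosets of $\mathbb Z(1,1,1)$ meet $\{0,\dots,t-1\}^3$, so the first term has cost at most $3t^2r(F_s)$.

Now fix $I$ and $J$.

- If $I=J$, then $E=0$.
- If $I-J$ is a nonzero multiple of $(1,1,1)$, then $F_k=1$ and $E=1-F_s$.
- Otherwise $E=F_k$, and at least one of the three comparisons is decided by $I,J$.

In every case this block of $E$ has cost at most $3s^2$. Hence
$$r(F_{ts})\le3t^2r(F_s)+3t^6s^2.$$
Choose a constant $t$ with $t^\varepsilon>3$ and iterate. ∎

Suppose Alice has a number $u$ and a chord $a_1<a_2$, and Bob has a number $v$ and a chord $b_1<b_2$. All numbers lie in $\{1,\dots,K\}$. The possible values of $u$ and $v$ are disjoint, and so are the possible chord ends of the two players. Define
$$\tau=\begin{cases}+1&\text{if }a_1<b_1<a_2<b_2,\\-1&\text{if }b_1<a_1<b_2<a_2,\\0&\text{otherwise.}\end{cases}$$

**Lemma 4.** For fixed $\sigma,\sigma'\in\{\pm1\}$, the matrix $[u<v][\tau=\sigma]+[u>v][\tau=\sigma']$ has cost $O_\varepsilon(K^{2+\varepsilon})$.

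*Proof.* If $\sigma=\sigma'$, the cost is at most $K^2$. Otherwise, reversing the order of $u,v$ if needed, assume $(\sigma,\sigma')=(1,-1)$. Assume also that $K$ is a power of two.

The *home* of a chord is the smallest dyadic interval containing its ends. If the homes are disjoint, the entry is zero.

Suppose Bob's home is $J$ and Alice's strictly contains $J$. At most one end of Alice's chord lies in $J$. Her input matters only through $u$, that end, and whether it is $a_1$ or $a_2$. This rectangle has cost $O(K|J|)$, and so does the symmetric one.

Suppose both homes equal $J$. Then $a_1,b_1$ lie in its left half and $a_2,b_2$ in its right half. So the entry indicates that the comparisons $u<v$, $a_1<b_1$, $a_2<b_2$ all agree. Split the range of $u,v$ into blocks of length $|J|$. Alice announces her block, and Bob says whether his is earlier, the same, or later. The cost is at most
$$\frac K{|J|}\big(r(F_{|J|})+2|J|^2\big)=O_\varepsilon(K|J|^{1+\varepsilon}).$$
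Summing over all dyadic intervals $J$ proves the lemma. ∎

## 4. Crossings of curves

An *arena* $\Sigma$ is a compact surface, possibly disconnected and with boundary, equipped with the following.

- Finitely many disjoint closed discs in its interior, called *cells*.
- Finitely many disjoint simple arcs, called *wires*, each red or blue. A wire meets the cells and $\partial\Sigma$ exactly in its two ends.

Wire ends on $\partial\Sigma$ are *ports*. The *degree* of a cell is the number of wire ends on it, assumed positive. If there are $b$ ports, the *size* of the arena is
$$|\Sigma|=1+b^2+\sum_{\text{cells }D}\deg(D)^2.$$
Its *complexity* is the sum of its Euler genus, number of components and number of boundary circles.

On each boundary circle that has ports, remove a small open interval without ports. The remaining segment is a *gate*. Gates are linearly ordered, using the boundary orientation when $\Sigma$ is oriented.

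Identify each cell with a round disc, so that its chords are straight.

- A *red curve* is a simple closed curve, or a simple arc between ports, made of red wires and chords.
- A *blue arc* is a simple arc between ports made of blue wires and chords.
- A *blue path* is defined like a blue arc, except that it starts and finishes with wires ending on cells.
- A *system* is a set of disjoint red curves or a set of disjoint blue arcs.

Alice holds red objects and Bob holds blue ones. Let $X$ denote their number of crossings. Crossings occur only between chords of a common cell, so $r(X)\le|\Sigma|$. For single red curves $\alpha$ and blue arcs $\beta$, define
$$B(\Sigma)=r\big(\lfloor X(\alpha,\beta)/2\rfloor\big).$$

A subsurface whose boundary avoids the cells and is transverse to the wires is a *subarena*. A cover of an arena is also an arena. If its degree is at most $d$, its size is at most $d^2|\Sigma|$, and its complexity is bounded in terms of $d$ and the complexity of $\Sigma$.

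We call $X\bmod2$ the *parity* of two curves. The intersection pairing gives the following fact.

> **(P)** The parity depends on a blue arc or path only through its ends and its homology class. The same holds for a red arc. For fixed ends and complexity at most $c$, there are $O_c(1)$ classes.

**Lemma 5.** Suppose $\Sigma$ has complexity at most $c$, fewer than $K$ ports, and $p$ cells, each of degree at most $K$. Then $B(\Sigma)=O_{c,\varepsilon}(pK^{2+\varepsilon})$.

*Proof.* Number the ports gate by gate, respecting the order of each gate. Let $u$ and $v$ be the first ends of $\alpha$ and $\beta$, with $u=K$ if $\alpha$ is closed. Number the wire ends around each cell, so that $\tau$ is defined for each red chord and blue chord in a common cell.

Take two copies of $\Sigma$, cut both along $\beta$, and glue them crosswise. The resulting double cover carries a function $g=\pm1$ that changes sign exactly across the preimage of $\beta$ and is negated by the deck transformation.

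There are $O_c(1)$ double covers up to isomorphism. For each, fix in advance a lift of every cell and every gate. Bob announces his cover and the value of $g$ at the initial point of each chosen gate. Alice announces the corresponding data for $\alpha$.

Suppose $u<v$. Alice lifts $\alpha$ to Bob's cover, starting from $u$ on the chosen gate. No end of $\beta$ precedes $u$ on this gate, so the starting value of $g$ is the announced one. A crossing is even-numbered along $\alpha$ exactly when it returns $g$ to this value.

For two crossing chords, this condition has the form $\tau=\eta_A\eta_B$, where:

- $\eta_B$ is the value of $g$, in the chosen lift of the cell, just beside Bob's chord on the side of the interval $(b_1,b_2)$;
- $\eta_A$ is the product of the announced starting value, the direction in which Alice traverses her chord, and a sign recording whether her lifted chord is in the chosen lift of the cell.

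Each player computes their sign without knowing whether $u<v$. Symmetrically, when $u>v$, the even-numbered crossings along $\beta$ are described by $\tau=\eta'_A\eta'_B$. Therefore
$$\lfloor X/2\rfloor=\sum_{\text{cells}}\ \sum_{\text{chord pairs}}\Big([u<v][\tau=\eta_A\eta_B]+[u>v][\tau=\eta'_A\eta'_B]\Big).$$
For each cell and each of the 16 values of the four signs, apply Lemma 4 and Rule 2. ∎

## 5. Compressing an arena

The next lemma cancels crossings in pairs. Afterwards, either a crossing is forced, or the curves can be redrawn in an arena with boundedly many cells. Homology covers have been used for a related algorithmic purpose in [4].

**Lemma 6.** For every $c$ there is a $q$ with the following property. Let $R$ be an oriented arena of complexity at most $c$ with $b$ ports. Let $B^*(R)$ be the maximum of $B$ over covers of $R$ of degree at most $q$. For red systems $\mathcal A$ and blue systems $\mathcal B$, there are integer matrices $Y,Z$ with
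$$X(\mathcal A,\mathcal B)=2Y+Z,\qquad r(Y)\le qB^*(R),\qquad r(Z)\le qb^2.$$
Moreover, there is a partition into at most $q$ rectangles, each satisfying one of the following.

**(F)** $r(Z-1)\le qb^2$.

**(M)** There is an oriented arena $R'$, the *model*, of complexity at most $q$, with at most $q$ cells, each of degree at most $qb$. Its boundary contains an oriented copy of each gate of $R$, with the same ports, and it has no other ports. Each player can independently replace their arcs by arcs in $R'$ with the same ends, deleting closed curves, to obtain systems $\mathcal A',\mathcal B'$ with $X(\mathcal A',\mathcal B')=Z$.

*Proof.* **Step 1: choosing a cover.** Put $R_0=R$, and let $R_{i+1}\to R_i$ be the mod-2 homology cover of each component. Each $R_i\to R$ is regular on components and has degree $O_{c,i}(1)$. In this proof, the gates of a cover are the lifts of the gates of $R$.

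For oriented paths between gates that start on the same gate, write $\gamma\sim_i\gamma'$ if their lifts to $R_i$ from a common gate end on a common gate. By regularity, the choice of starting gate does not matter. The relation $\sim_{i+1}$ refines $\sim_i$. If $\gamma\sim_{i+1}\gamma'$, then the two lifts to $R_i$, closed up along gates, form a null-homologous curve.

Consider the list of all arcs of both players, in both orientations, together with a constant path in each gate. Disjoint simple arcs fall into $O_c(1)$ homotopy classes with ends sliding in gates, by the usual Euler characteristic bound. So the list has at most $\ell=O_c(1)$ homotopy classes. Hence $\sim_i$ and $\sim_{i+1}$ agree on the list for some $i<\ell$.

The players announce the $\sim_\ell$-classes they use, which gives $O_c(1)$ possibilities and determines the least such $i$. Put $\tilde R=R_i$, and let $\tilde{\mathcal A},\tilde{\mathcal B}$ be the full preimages of the systems. Their arcs satisfy:

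> $(*)$ Arcs joining the same two gates are homologous, after closing up along the gates. An arc with both ends on one gate is null-homologous in the same sense.

Call an arc of the latter kind *returning*. The *type* of any other arc is its unordered pair of gates. The announcements determine which types occur in each colour, and their homology classes. A *path of type $e$* is any path between these gates in that class.

**Step 2: the decomposition.** Bob chooses a lift $\tilde\beta$ of each $\beta\in\mathcal B$. Set
$$Y=\sum_{\beta}\sum_{\tilde\alpha\in\tilde{\mathcal A}}\lfloor X(\tilde\alpha,\tilde\beta)/2\rfloor,\qquad Z=\sum_{\beta}\sum_{\tilde\alpha\in\tilde{\mathcal A}}\big(X(\tilde\alpha,\tilde\beta)\bmod2\big).$$
Then $X=2Y+Z$. The bound on $r(Y)$ follows from Rules 2 and 4, and the bound on $r(Z)$ follows from (P).

**Step 3: forced crossings.** Call a blue type *blocked* if every path of that type, with ends avoiding red ports, has odd parity with some curve of $\tilde{\mathcal A}$. Define blocked red types symmetrically. Alice announces the blocked blue types, and Bob announces the blocked red types.

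If a blue type is blocked, Bob selects an arc with a lift of that type. Its contribution to $Z$ is at least one, and depends on his input only through its ends. Subtracting one from this contribution gives (F).

A blocked red type gives (F) in the same way. Here we use that, by regularity, the contribution of two arcs to $Z$ can be computed by fixing a lift of either one.

**Step 4: parities when no type is blocked.** Now every type has a representative path whose parity with all curves of the other colour is even. For the lifted curves, we claim the following.

(a) A closed red curve has even parity with every blue arc. Two arcs with no common gate have even parity.

(b) A returning arc has odd parity with another arc exactly when one end of the latter, and not both, lies between its ends.

(c) Two arcs of the same type have odd parity exactly when their ends occur in the same order on both gates.

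(d) The types at each gate have a linear order with this property: two arcs of different types at that gate have odd parity exactly when the order of their ends disagrees with the order of their types.

For (a), use $(*)$ and the representative paths. Arcs of the same colour are disjoint. For (b) and (c), use $(*)$ and the fact that sliding one end past another flips the parity. In (c), parallel copies of an arc have opposite orders on the two gates, because the surface is oriented.

For (d), two different types at a gate share no other gate. Exactly one order of their ends therefore gives even parity. This defines a tournament on the types at the gate, determined by the announcements. Among any three types, two share a colour. Choose actual arcs for these two. For the third, choose an actual arc if it has that colour too, and otherwise its representative path. These three paths have pairwise even parity, so the tournament agrees on them with the order of their ends. It is therefore transitive.

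**Step 5: the model.** For a gate $J$ of $R$, consider the $\sim_i$-classes of the players' oriented arcs starting on $J$, other than the class of the constant path. They correspond to the types at any lift of $J$, so (d) orders them. Deck transformations preserve this order.

No such class equals its reverse. Otherwise a deck involution $\phi$ would exchange the two gates of a lifted arc $\tilde\gamma$. By $(*)$, the closed curve formed by $\tilde\gamma$, $\phi\tilde\gamma$ and gate segments would be null-homologous. But it is the full preimage of a curve in the quotient by $\phi$ that does not lift to a closed curve, and so has nonzero homology class. This is impossible: a connected surface with boundary deformation retracts to a graph, and in a cover of graphs the preimage of a nonzero cycle is a nonzero cycle.

For each gate $J$, take a cell $D_J$ joined by parallel wires to a copy of $J$. Around $D_J$, place these wires in increasing order, followed by one slot for each class in decreasing order.

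For each pair of mutually reverse classes, choose one of them, say starting on $J$. Join the two slots by a band respecting orientations. The band carries one wire for each port of $J$, in the colour of that port. Order these wires so that the chords of $D_J$ from the ports to their wires are disjoint. A slight thickening of this construction is $R'$.

Redraw an arc with returning lifts as a single chord. Redraw an arc from $s$ to $t$ in a chosen class as a chord from $s$ to its wire in the band, then that wire, then a chord to $t$.

Each pair of chords in a common cell corresponds, up to deck transformations, to a pair of lifted arcs meeting at a gate. Rules (b) and (d) say exactly when such chords cross. Two lifted arcs of the same type give two chord pairs. The first pair does not cross, and the second crosses exactly under condition (c).

Together with (a), this shows that two redrawn arcs cross exactly as often as the sum of the parities between one lift of the first and all lifts of the second. Hence redrawn arcs of one colour are simple and disjoint, and $X(\mathcal A',\mathcal B')=Z$. This is (M). ∎

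## 6. Two recursions

We need a version of divisions with few holes. The alternation of cuts below follows Klein, Mozes and Sommer [7].

**Lemma 7.** Let $\Sigma$ have complexity at most $c$, size at most $N$, and cells of degree at most four. For each $k\ge0$, there are $O_c(8^k)$ disjoint subarenas $R_i$ in its interior that together contain all cells. Each is a sphere with at most seven holes, and
$$\sum_i|R_i|=O_c(N+8^k),\qquad \max_i|R_i|=O_c\big((4/5)^kN+1\big).$$

*Proof.* Given a piece, shrink each cell and each boundary circle to a vertex, and subdivide the wires next to the ports. Extend a subdivision of this graph to a triangulation of linear size. A cycle of length $\ell$ in it can be perturbed to avoid the cells, cross wires $O(\ell)$ times, and pass through each hole at most once. Cutting along it creates $O(\ell)$ ports.

First make $O_c(1)$ cuts using Albertson–Hutchinson, until all pieces are planar. In a planar piece, Miller's theorem lets us balance the cells, the ports or the holes. If there are $d$ holes, any cut leaves at most $d+1$ on each side, and a hole-balancing cut leaves at most $2d/3+1$. After $O_c(1)$ further cuts, every piece has at most seven holes, and the total size is $O_c(N)$.

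A *round* consists of three levels of cuts, balancing cells, ports and holes in that order. It splits each piece into at most eight, again with at most seven holes. Suppose the parent has $n$ cells and $b$ ports, and put $\ell=\sqrt{n+b+1}$. The children satisfy
$$\sum n_i=n,\quad n_i\le\tfrac23n+O(\ell),\quad \sum b_i\le b+O(\ell),\quad b_i\le\tfrac23b+O(\ell).$$
It follows that $\sum b_i^2\le\frac34b^2+C(n+1)$ for an absolute constant $C$. Iterating over $k$ rounds gives the bound on total size.

With $\eta=1/(20C)$, the same inequalities give $n_i+\eta b_i^2\le\frac45(n+\eta b^2)+O(1)$. This gives the bound on maximum size. Finally, shrink the pieces slightly to make them disjoint. ∎

**Proposition 8.** An orientable arena of complexity at most $c$ and size $N$ satisfies $B(\Sigma)=O_{c,\varepsilon}(N^{1+\varepsilon})$.

*Proof.* First reduce the degrees to at most four. In a cell of degree $d$, put wire end $i$ at $(i,i)$. From it draw an upward and a leftward segment in its colour, and put small cells at the grid points $(i,j)$ with $1\le i\le j\le d$. Replace the chord $i<j$ by the route $(i,i)\to(i,j)\to(j,j)$. Two routes cross once if their chords cross, and are disjoint otherwise. So crossing numbers are preserved, and the size remains $O(N)$.

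Apply Lemma 7 with a constant $k$, and apply Lemma 6 separately to each $R_i$. Then
$$\lfloor X/2\rfloor=\sum_iY_i+\Big\lfloor\tfrac12\sum_iZ_i\Big\rfloor. \tag{3}$$
For the last term only, take the common refinement of the rectangle partitions. It has $O_{c,k}(1)$ rectangles.

On a rectangle where some $R_j$ satisfies (F), twice the last term equals
$$(Z_j-1)+\sum_{i\ne j}Z_i+\big(1-(X\bmod2)\big).$$
By Lemma 6 and (P), this has cost $O_{c,k}(N)$.

On any other rectangle, replace each $R_i$ by its model, glued along the gates. The new arena has complexity and number of cells $O_{c,k}(1)$. Its degrees and number of ports are $O_{c,k}(\sqrt N)$. Bob still has a single arc, Alice has a single curve or nothing, and they cross $\sum Z_i$ times. Lemma 5 applies.

The $R_i$ have absolutely bounded complexity. Thus, for an absolute constant $q$,
$$B(\Sigma)\le q\sum_iB^*(R_i)+O_{c,k,\varepsilon}(N^{1+\varepsilon}). \tag{4}$$
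The covers occurring here have size at most $q^2|R_i|$ and complexity at most an absolute constant $c_0$.

First take $c=c_0$. By Lemma 7, we can fix $k=k(\varepsilon)$ so that, for all large $N$,
$$q\sum_i(q^2|R_i|)^{1+\varepsilon}\le\tfrac12N^{1+\varepsilon}.$$
In particular, all these covers have size less than $N$. An arena of bounded size has boundedly many curves, so induction on $N$ in (4) proves the claim for $c_0$. One more application of (4) proves it for every $c$. ∎

We next allow Bob's curve to end in the interior. An *instance* consists of:

- an orientable arena $\Sigma$ without ports;
- a subarena $\tilde R$ that is a cover, of degree at most four, of an arena $R$ whose cells have degree at most four.

Its size is $N=|\Sigma|+|R|$, and its complexity is the larger of the complexities of $\Sigma$ and $R$. Alice holds a red system in $\Sigma$. Bob holds a blue path in $\Sigma$ whose two ends lie on cells of $\tilde R$ above the same cell of $R$.

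**Proposition 9.** For an instance of complexity at most $c$ and size $N$, the matrix $\lfloor X/2\rfloor$ has cost $O_{c,\varepsilon}(N^{1+\varepsilon})$.

*Proof.* Take disjoint subarenas $R_i$ in the interior of $R$ that together contain all its cells, each a sphere with at most seven holes and of size $O_c(N)$. Bob announces the index $i$ for which the preimage $\tilde R_i$ contains his ends.

The closure of $\Sigma\setminus\tilde R_i$ has complexity $O_c(1)$, size $O_c(N)$ and $O(\sqrt{|R_i|})$ ports. Bob's path restricts to a system of arcs there. Applying Lemma 6 to this outside arena gives
$$X=X_{\rm in}+2Y+Z,$$
where $X_{\rm in}$ counts the crossings in $\tilde R_i$. By Proposition 8, $r(Y)=O_{c,\delta}(N^{1+\delta})$ for every $\delta>0$.

It remains to treat $\lfloor(X_{\rm in}+Z)/2\rfloor$. In case (F), twice this quantity is
$$X_{\rm in}+(Z-1)+\big(1-(X\bmod2)\big).$$
This has cost $O_c(|R_i|)$, using (P) and the fact that Bob has $O(|R_i|)$ possible pairs of ends. In case (M), glue the model to $\tilde R_i$. This gives an instance of complexity $O_c(1)$ and size $O_c(|R_i|)$.

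Let $Q_i$ be the largest cost of these smaller instances. We have shown that
$$r(\lfloor X/2\rfloor)\le\sum_iO_{c,\delta}\big(N^{1+\delta}+Q_i\big). \tag{5}$$

Taking each $R_i$ to be a small disc around one cell gives $Q_i=O_c(1)$, and hence the bound $O_c(N^3)$.

Now suppose that $O_c(N^{1+\gamma})$ holds for every $c$, where $0<\gamma\le2$. Use Lemma 7 with $8^k\le N^{\gamma/2}<8^{k+1}$. Since $(5/4)^{10}>8$, the pieces have size $O_c(N^{1-\gamma/20})$, and their total size is $O_c(N)$. With $\delta=\gamma/4$, inequality (5) gives the bound
$$O_{c,\gamma}\big(N^{1+3\gamma/4}+N^{1+\gamma-\gamma^2/20}\big).$$
So $\gamma$ can be replaced by $\gamma-\gamma^2/20$, again for every $c$. After finitely many repetitions, $\gamma\le\varepsilon$. ∎

## 7. Trees on a surface

To handle clique-sums later, we allow trees to contain triangles.

Let $G=(V,E)$ be an $n$-vertex triangulation of a closed connected surface $S$. A *hyperforest* is a set $T$ of edges and faces, viewed as vertex sets, whose bipartite incidence graph with $V$ is a forest. It is a *hypertree* if that graph is a tree. For nonempty $U\subseteq V$, define
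$$s(U,T)=|U|-1-\sum_{e\in T}\max(|e\cap U|-1,0).$$
For ordinary forests this is $S_G(U,T)$.

**Proposition 10.** $r(s)=O_{S,\varepsilon}(n^{1+\varepsilon})$.

*Proof.* **Reductions.** Bob can add edges to make $T$ a hypertree. This lowers $s$ by the number of added edges inside $U$, a matrix of cost at most $|E|$. So assume $T$ is a hypertree. Then $s(V,T)=0$.

If $U_1,\dots,U_k$ are the components of $G[U]$, then $s(U,T)=k-1+\sum_i s(U_i,T)$. If $W_1,\dots,W_k$ are the components of $G-U$, then $s(U,T)=\sum_i s(V\setminus W_i,T)$. Both identities hold because each member of $T$ meets at most one component. If $U$ is connected, so is each $V\setminus W_i$. By Rule 2, we may therefore assume that $U$ and $W=V\setminus U$ are both nonempty and connected.

Let $\bar T\subseteq S$ be the union of the closed edges and faces of $T$. Its regular neighbourhood is a disc. Let $P$ be a shortest path between two vertices in the graph of $\bar T$, possibly a single vertex.

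For $e\in T$, let $e^\uparrow$ be the set of its vertices nearest to $P$ in that graph. It is a single vertex or an edge of $P$. Each vertex outside $P$ lies in exactly one set $e\setminus e^\uparrow$, and each edge of $P$ equals exactly one $e^\uparrow$. Hence
$$s(U,T)=c(P[U])-1+\sum_{e\in T}[e\cap U\ne\emptyset]\,[e^\uparrow\cap U=\emptyset]. \tag{6}$$
If Bob chooses $P$, the sum has cost $O_S(n)$.

Fix a vertex $v_0$. Alice announces which of the following cases holds.

**Case 1: $v_0\in U$.** Use (6) with $P=\{v_0\}$.

**Case 2: $v_0\notin U$, and every cycle of $G[U]$ is null-homologous in $S$.** This case adapts Williams' planar argument [13].

Let $K$ be the subcomplex induced by $U$. A cycle of $G[U]$ splits the faces of $S$ into two sets, each having that cycle as boundary. Since $W$ is connected and avoids the cycle, all faces meeting $W$ lie in the same set. So the cycle bounds in $K$. Thus $H_1(K)=0$. As $K$ is a connected proper subcomplex, $\chi(K)=1$, and
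$$s(U,T)=\chi(K\cap\bar T)-\chi(K)=|E(K)\setminus E(\bar T)|-\#\{\text{faces of }K\text{ not in }T\}.$$

The complement of $\bar T$ is connected. So Bob can choose a dual spanning tree on the faces not in $T$, using only edges outside $\bar T$. He roots it at a face incident with $v_0$. Such a face exists because two adjacent faces cannot both belong to $T$. The root is not in $K$.

Match each other face with its parent edge. Then $s(U,T)$ counts the edges of $K$ outside $\bar T$ that are not matched to a face of $K$. This has cost at most $3|E|$.

**Case 3: $v_0\notin U$, and some cycle $C$ of $G[U]$ is not null-homologous.** Intersection with $C$ defines a nonzero class in $H^1(S)$, and hence a connected double cover $\tilde S$ with deck involution $\iota$. Alice announces this class, which has $O_S(1)$ possibilities.

Since $G[W]$ is disjoint from $C$, it lifts to two copies $W_+$ and $W_-=\iota W_+$ with no edge between them. The complex $\bar T$ also lifts to two disjoint copies. As $\tilde S$ is connected, Bob can choose an edge $\tilde z\tilde z'$ joining these two copies. Let $P$ be the shortest path in $\bar T$ between the projections $z,z'$. Its lift $\tilde P$ from $\tilde z$ ends at $\iota\tilde z'$.

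Let $X_\pm$ count the edges of $\tilde P$ with exactly one end in $W_\pm$. Then
$$2c(P[U])=X_++X_-+[z\in U]+[z'\in U].$$
Neither $W_+$ nor $W_-$ contains both ends of $\tilde P$, since otherwise $\tilde z\tilde z'$ would join $W_+$ to $W_-$. So the parities of $X_+$ and $X_-$ sum to $[z\in W]+[z'\in W]$. Therefore
$$c(P[U])-1=\lfloor X_+/2\rfloor+\lfloor X_-/2\rfloor. \tag{7}$$

Make $S$ an arena as follows. Draw $G$ in blue, expanding each vertex into a tree of maximum degree three. Draw the cubic dual in red. Put a cell at every node and every crossing. The size is $O_S(n)$.

Lift this arena to the fibre product of $\tilde S$ and the orientation double cover. This is an orientable cover of degree four. The edge cut of the preimage of $W_\pm$ is a red system. Bob lifts $\tilde P$ and extends both ends up to the adjacent cells above the crossing cell of $zz'$, creating no new crossings. Proposition 9, with $R=S$, bounds the cost of both terms in (7). Equation (6) completes the proof. ∎

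Every simple graph embedded in $S$ is a subgraph of a triangulation with $O_S(n)$ vertices in which its triangular faces remain faces. To obtain one, add paths until the embedding is cellular, then fill each nontriangular face with a ring of new vertices and a centre. Proposition 10 and (1) now prove **Theorem 1**.

## 8. Apices and clique-sums

We prove Theorem 2. Adding the torso edges only adds columns to $S_G$. So assume that the intersections of neighbouring bags are cliques. The resulting class is closed under induced subgraphs. Its graphs have cliques of size $O_h(1)$ and have $O_h(n)$ edges.

**Lemma 11.** There are disjoint sets $A,D\subseteq V(G)$ with $|A|=O_h(1)$ such that:

1. every component of $G-A-D$ has at most $n/2$ vertices, and its neighbourhood in $D$ is a clique;
2. $G[D]$ contains no $K_4$, and it embeds in a surface of Euler genus at most $h$ with every triangle bounding a face.

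*Proof.* Take a bag whose removal leaves components of at most $n/2$ vertices. Let $A$ consist of its at most $h$ exceptional vertices, and let $D$ be the rest of the bag. Property 1 holds, and it is preserved when vertices move from $D$ to $A$.

Embed $G[D]$. While it has a noncontractible triangle, cut the surface along that triangle, cap the holes, and move the three vertices to $A$. This stops after $O(h)$ steps.

Now fix $A$, and replace $D$ by a minimal subset with property 1. We claim that no clique $Q$, including the empty one, separates $G[D]$. Otherwise split $D\setminus Q$ into two nonempty parts with no edge between them. Add to each part the components of $G-A-D$ adjacent to it. The two resulting sets are disjoint, and their outside neighbours lie in $Q\cup A$. One of them has at most $n/2$ vertices. Removing its part from $D$ preserves property 1, contradicting minimality.

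If $D$ is a clique, move it to $A$. Otherwise $G[D]$ is connected, and each triangle bounds a disc with all other vertices on one side. If they lie inside the disc for some triangle, regard the graph as embedded in the sphere. Now every triangle bounds a face. The four faces of a $K_4$ would fill the surface and make $D$ a clique, so there is no $K_4$. ∎

*Proof of Theorem 2.* We recurse on the components $K$ of $G-A-D$, as in [2]. There are three kinds of rows.

If $U$ meets $A$, Alice announces a vertex of $U\cap A$. By (2), these rows have cost $O_h(n)$.

If $U$ avoids $A\cup D$, sum over the components that it meets. These rows have cost at most $1+\sum_Kr(S_K)$.

Finally, suppose $U$ avoids $A$ and meets $D$. Delete $A$ from the forest $F$. For a component $K$, let $Q_K$ be its neighbourhood in $D$, so that $|Q_K|\le3$. Let $F_K$ be the forest on $V(K)\cup Q_K$ formed by the edges of $F$ with an end in $K$.

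Let $T$ consist of the edges of $F[D]$, together with every intersection of size at least two between a tree of some $F_K$ and $Q_K$. Since $F$ is acyclic, $T$ is a hyperforest of edges and faces of $G[D]$. Counting vertices and edges gives
$$S_G(U,F)=s(U\cap D,T)+\sum_K\Big(c(F_K[U])-\#\{\text{trees of }F_K\text{ meeting }U\cap Q_K\}\Big).$$
After extending $G[D]$ to a triangulation, Proposition 10 bounds the cost of the first term by $O_{h,\varepsilon}(n^{1+\varepsilon})$. For each term of the sum separately, Alice announces $U\cap Q_K$, which has at most eight values. By (2), the sum has total cost $O_h(n)$.

Thus
$$r(S_G)\le\sum_Kr(S_K)+O_{h,\varepsilon}(n^{1+\varepsilon}).$$
Since $\sum_K|V(K)|^{1+\varepsilon}\le2^{-\varepsilon}n^{1+\varepsilon}$, induction gives $r(S_G)=O_{h,\varepsilon}(n^{1+\varepsilon})$. The theorem follows from (1). ∎
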